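\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ch}{\mathfrak{h}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\title{\bf A short proof of the Delaunay-type theorem\\ for prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bueno, G\'alvez and Mira showed that the rotational hypersurfaces of $\R^{n+1}$ whose mean curvature is a positive, even, rotationally symmetric $C^1$ function of the Gauss map are cylinders, convex spheres, unduloids and nodoids. We derive this theorem from one lemma about a scalar first order equation. The proof uses only calculus, existence and uniqueness for ordinary differential equations, and the contraction principle.
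\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification: 53A10, 53C42.}}

\section{Introduction}

This paper is concerned with oriented hypersurfaces $\Sigma$ immersed in $\R^{n+1}$, $n\geq 2$, whose mean curvature $H_\Sigma$ and Gauss map $\eta:\Sigma\to\Sp^n$ are related by
\begin{equation}\label{presH}
H_\Sigma=\cH\circ\eta
\end{equation}
for a given function $\cH$ on $\Sp^n$. As in \cite{BGM1,BGM2}, they are called \emph{$\cH$-hypersurfaces}. Our standing assumption is that
\begin{equation}\label{hyp}
\cH(v)=\ch(\langle v,e_{n+1}\rangle),\qquad \ch\in C^1([-1,1]),\qquad \ch(y)=\ch(-y)>0 .
\end{equation}

For constant $\ch$, the rotational solutions of \eqref{presH} were found by Delaunay \cite{D} when $n=2$, and by Hsiang and Yu \cite{HY} in higher dimensions. They are cylinders, spheres, unduloids and nodoids. Bueno, G\'alvez and Mira \cite[Theorem 4.1]{BGM1} proved that the same four types occur, and no others, for every $\ch$ as in \eqref{hyp}, even though the classical first integral is no longer available. Their proof follows orbits through the monotonicity regions of two phase planes, and it draws on five outside results:
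\begin{enumerate}
\item[(i)] the non-existence of graphs over the exterior of a ball with mean curvature bounded below by a positive constant;
\item[(ii)] the center--focus alternative for planar systems;
\item[(iii)] a removable singularity theorem for prescribed mean curvature graphs \cite{LR};
\item[(iv)] the solvability of a Dirichlet problem for \eqref{presH} \cite{M}, with the maximum principle;
\item[(v)] a consequence of Alexandrov reflection \cite{BGM2}, which prevents a nodoid from closing up into a torus.
\end{enumerate}
The phase plane method was later carried over to other ambient spaces \cite{B1,B2} and to linear Weingarten equations \cite{BO}. The issue in (v) is a real one: in the Heisenberg space, rotational tori do exist for some positive even $\ch$, see \cite{B2}.

Our aim is to prove the full theorem with no phase portrait and with none of (i)--(v). Let $x$ be the distance to the axis, and let $u$ be the vertical component of the unit tangent to the profile curve. Where $x$ increases along the curve, equation \eqref{presH} says that
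$$\frac{d}{dx}\big(x^{n-1}u\big)=x^{n-1}F(u)$$
for a positive bounded function $F$. Every solution ends on the right at $u=1$. On the left it ends at $x=0$, at $u=1$ or at $u=-1$, and these three possibilities are the sphere, the unduloids and the nodoids.

The paper is organized as follows. In Section \ref{sec:ode} we prove this trichotomy (Lemma \ref{main}). There, integrating the equation takes the place of (i) and (iii), a mean value argument that of (ii), and a contraction that of (iv). In Section \ref{sec:del} we obtain the classification (Theorem \ref{dela}) by reflecting the resulting arcs. In place of (v) we use identity \eqref{period}, which writes the vertical period of a nodoid as the integral of a non-negative function.

Several ingredients have appeared before. The reflection symmetry and the role of the condition $\ch'(0)=0$ are in \cite{BGM1}, and the tangent angle is used as an unknown in \cite{BO}. The displayed divergence form is the usual source of the first integral for constant $\ch$. Regarding $u$ as a function of $x$ is also the method of Carretero and Castro \cite{CC}, who call $u$ the geometric linear momentum. Fixed point arguments at the axis are standard; for equations involving the Gauss map see Bueno and L\'opez \cite{BL}. Finally, the cancellation behind \eqref{period} is the closing condition of the planar Minkowski problem, which is used in \cite{BGM2} for flat $\cH$-hypersurfaces.

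\section{Scalar analysis of rotational $\cH$-hypersurfaces}\label{sec:ode}

Hypersurfaces are connected and of class $C^2$, and rotations are about the $x_{n+1}$-axis. A rotational hypersurface has a horizontal tangent hyperplane wherever it meets the axis, so such points are isolated. The rest of the hypersurface is parametrized by
$$\psi(s,p)=(x(s)p,z(s)),\qquad p\in\Sp^{n-1},$$
where $\alpha=(x,z)$ is a unit speed curve with $x>0$. Dots denote derivatives in $s$, and we write $\dot\alpha=(\cos\theta,\sin\theta)$ with $\theta\in\R/2\pi\Z$. For a suitable direction of travel along $\alpha$, the Gauss map is $\eta=(-p\sin\theta,\cos\theta)$, and the principal curvatures are $\dot\theta$ and, with multiplicity $n-1$, $(\sin\theta)/x$. So \eqref{presH} is equivalent to the system
\begin{equation}\label{sys}
\dot x=\cos\theta,\qquad \dot z=\sin\theta,\qquad \dot\theta=n\ch(\cos\theta)-(n-1)\frac{\sin\theta}{x},
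\end{equation}
whose right-hand side is $C^1$ for $x>0$.

Since $\ch$ is even, \eqref{sys} is invariant under $(s,x,z,\theta)\mapsto(-s,x,-z,\pi-\theta)$, as well as under translations in $s$ and in $z$. By uniqueness, a maximal solution with $\cos\theta(s_0)=0$ has a domain symmetric about $s_0$, and satisfies
\begin{equation}\label{refl}
x(s_0+s)=x(s_0-s),\qquad z(s_0+s)=2z(s_0)-z(s_0-s).
\end{equation}
That is, $\alpha$ is symmetric about the horizontal line through any point where its tangent is vertical.

On an arc where $\dot x>0$ we regard $u=\sin\theta$ as a function of $x$, and use primes for derivatives in $x$. Then $u'=\dot\theta$, so the principal curvatures are $u'$ and $u/x$. Put
$$F(u)=n\ch\big(\sqrt{1-u^2}\big),\qquad r_0=\frac{n-1}{n\ch(0)}.$$
The function $F$ is positive and continuous on $[-1,1]$, it is $C^1$ on $(-1,1)$, and $F(\pm1)=(n-1)/r_0$. The last equation in \eqref{sys} becomes
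\begin{equation}\label{ode}
u'=F(u)-(n-1)\frac{u}{x},\qquad\text{that is,}\qquad (x^{n-1}u)'=x^{n-1}F(u).
\end{equation}
We consider \eqref{ode} in the open strip $x>0$, $|u|<1$. Note that \emph{$x^{n-1}u$ is strictly increasing} for every solution.

\begin{lem}\label{main}
Let $u:(a,b)\to(-1,1)$ be a maximal solution of \eqref{ode}. Then $b<\infty$, $u$ extends to a $C^1$ function on $[a,b]$ with $u(b)=1$ and $u'(b)>0$, and one of the following holds:
\begin{enumerate}
\item[{\rm (S)}] $a=0$, $u(0)=0$, $u'(0)=\ch(1)$, and $u'>0$ on $[0,b]$.
\item[{\rm (U)}] $0<a<r_0$, $u(a)=1$ and $u'(a)<0$.
\item[{\rm (N)}] $a>0$, $u(a)=-1$ and $u'(a)>0$.
\end{enumerate}
There is exactly one solution of type {\rm (S)}.
\end{lem}

\begin{proof}
\emph{Endpoints off the axis.} By \eqref{ode}, $x^{n-1}u-(\min F)\,x^n/n$ is non-decreasing. As $u<1$, this forces $b<\infty$. Let $x_0$ be a positive endpoint of $(a,b)$. By \eqref{ode}, $u'$ is bounded near $x_0$, so $u$, and then $u'$, extend continuously to $x_0$. Maximality gives $u(x_0)=\pm1$, and therefore
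\begin{equation}\label{slope}
u'(x_0)=(n-1)\Big(\frac1{r_0}-\frac{u(x_0)}{x_0}\Big).
\end{equation}

We claim that $u'(x_0)\neq0$. Otherwise $x_0=r_0$ and $u(r_0)=1$. Put
$$y=\sqrt{1-u^2},\qquad c=\frac{n-1}{r_0^2},\qquad \rho=\sqrt{y^2+c(x-r_0)^2},$$
and let $x\to r_0$ within $(a,b)$, so that $0<\rho\to0$. Since $\ch$ is even and $C^1$, we have $F(u)=n\ch(y)=(n-1)/r_0+o(y)$. Also $u=1+O(y^2)$. So \eqref{ode} gives $u'=c(x-r_0)+o(\rho)$, and
$$\rho\rho'=-uu'+c(x-r_0)=o(\rho).$$
Thus $\rho'\to0$, and $\rho=o(|x-r_0|)$ by the mean value theorem. This contradicts $\rho\geq\sqrt c\,|x-r_0|$ and proves the claim.

As $|u|<1$ on $(a,b)$, it follows that $uu'>0$ at $b$, and that $uu'<0$ at $a$ if $a>0$. By \eqref{slope}, this gives $u(b)=1$ and $u'(b)>0$, and it gives (U) or (N) if $a>0$.

\medskip
\emph{An endpoint on the axis.} If $a=0$, then $x^{n-1}u\to0$ as $x\to0$, and integration of \eqref{ode} yields
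\begin{equation}\label{int}
u(x)=x\int_0^1t^{n-1}F(u(tx))\,dt .
\end{equation}
Hence $0<u\leq Mx$, where $M=\max F$. Letting $x\to0$ we get in turn $u\to0$, then $u/x\to F(0)/n=\ch(1)$, and then $u'\to\ch(1)>0$ by \eqref{ode}. If $u'$ had a first zero in $(0,b)$, then $u''\leq0$ there. But differentiating \eqref{ode} gives $u''=(n-1)u/x^2>0$ at any such zero. So (S) holds.

Finally, choose $\delta>0$ with $\delta M\leq1/2$ and $\delta\max_{[-1/2,1/2]}|F'|<1$. The right-hand side of \eqref{int} then defines a contraction of the space of continuous maps $[0,\delta]\to[-1/2,1/2]$ with the uniform metric. Its fixed point solves \eqref{ode}, and extends to a maximal solution with $a=0$. Any maximal solution with $a=0$ has $0<u\leq Mx$, hence $b\geq 1/M>\delta$, so it restricts to this fixed point. This proves existence and uniqueness.
\end{proof}

\section{Classification: the Delaunay-type theorem}\label{sec:del}

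We can now prove \cite[Theorem 4.1]{BGM1}. We state it with the ranges of the parameters made explicit.

\begin{teo}\label{dela}
Let $\cH$ satisfy \eqref{hyp}. The following rotational $\cH$-hypersurfaces of $\R^{n+1}$ exist, and every rotational $\cH$-hypersurface about the $x_{n+1}$-axis is, up to a vertical translation, an open piece of one of them:
\begin{enumerate}
\item The cylinder $\Sp^{n-1}(r_0)\times\R$, where $r_0=(n-1)/(n\ch(0))$.
\item A strictly convex sphere $S_{\cH}$.
\item The properly embedded \emph{unduloids} $U_a$, $0<a<r_0$.
\item The properly immersed, non-embedded \emph{nodoids} $N_a$, $a>0$.
\end{enumerate}
Each $U_a$ and each $N_a$ is diffeomorphic to $\Sp^{n-1}\times\R$, is invariant under a non-trivial vertical translation, and stays at bounded distance from the axis; its least distance to the axis is $a$. The Gauss map of $U_a$ omits a neighborhood of each pole $\pm e_{n+1}$, while that of $N_a$ is onto $\Sp^n$.
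\end{teo}

\begin{proof}
Let $(x,z,\theta)$ be a maximal solution of \eqref{sys}, and $\alpha=(x,z)$. If $x$ is constant, then $\cos\theta=0$ and $\dot\theta=0$, so $\sin\theta=1$ and $x=r_0$. These values do solve \eqref{sys}, and give the cylinder.

Otherwise we may assume that $\dot x>0$ somewhere, after reflecting $\alpha$ in a horizontal line and reversing $s$ if necessary. Nothing is lost, because $\alpha$ will turn out to be symmetric. Let $u:(a,b)\to(-1,1)$ be the corresponding maximal solution of \eqref{ode}. The formulas
$$ds=\frac{dx}{\sqrt{1-u^2}},\qquad dz=u\,ds,\qquad \theta=\arcsin u\qquad (a<x<b)$$
define a solution of \eqref{sys}, which by uniqueness is an arc of $\alpha$. By Lemma \ref{main}, the zeros of $1-u^2$ in $[a,b]$ are simple, so this arc has finite length $\ell$. Translate $s$ so that the arc is $0<s<\ell$. Since \eqref{sys} is regular for $x>0$, the solution continues through $s=\ell$, where $x=b$ and $\theta=\pi/2$. Hence \eqref{refl} holds with $s_0=\ell$.

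In cases (U) and (N) the solution also continues through $s=0$, where $x=a$ and $\theta=\pm\pi/2$, so \eqref{refl} holds with $s_0=0$ too. Composing the two reflections, we see that $\alpha$ is defined on $\R$ and
\begin{equation}\label{per}
a\leq x\leq b,\qquad \alpha(s+2\ell)=\alpha(s)+(0,T),\qquad T=2\big(z(\ell)-z(0)\big).
\end{equation}
Once we know that $T>0$, it follows that $\psi$ is a proper immersion of $\R\times\Sp^{n-1}$, at bounded distance from the axis and invariant under the translation by $Te_{n+1}$.

\medskip
\emph{Case {\rm (S)}: the sphere.} Here $\dot z=u>0$ on $(0,\ell]$, so the arc and its mirror image form a simple curve with both ends on the axis. Near its lower end the hypersurface is a radial graph with slope $dz/dx=u/\sqrt{1-u^2}$. This slope is $C^1$ up to $x=0$ and vanishes there, so the graph is $C^2$ across the axis, and satisfies \eqref{presH} there by continuity. The upper end is symmetric. The principal curvatures $u'$ and $u/x$ are positive, and equal $\ch(1)$ on the axis. We obtain a strictly convex sphere $S_{\cH}$. By the last assertion of Lemma \ref{main}, it exists and is unique up to vertical translations.

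\medskip
\emph{Case {\rm (U)}: the unduloids.} Since $x^{n-1}u$ increases from the value $a^{n-1}$, we have $\dot z\geq(a/b)^{n-1}$ on $[0,\ell]$, and so on $\R$ by reflection. Thus $T>0$ and $\psi$ is an embedding. Moreover $|\langle\eta,e_{n+1}\rangle|=\sqrt{1-\dot z^2}$ is bounded away from $1$.

\medskip
\emph{Case {\rm (N)}: the nodoids.} Now $\theta$ goes from $-\pi/2$ to $\pi/2$ on $[0,\ell]$. So $\langle\eta,e_{n+1}\rangle=\dot x$ takes every value in $[0,1]$ and, by reflection, every value in $[-1,1]$. By rotational symmetry, $\eta$ is onto. Next, multiply the last equation in \eqref{sys} by $\sin\theta/(n\ch(\cos\theta))$ and integrate over $[0,\ell]$:
\begin{equation}\label{period}
\frac T2=\int_0^\ell\sin\theta\,ds=\int_{-\pi/2}^{\pi/2}\frac{\sin\theta}{n\ch(\cos\theta)}\,d\theta+\frac{n-1}{n}\int_0^\ell\frac{\sin^2\theta}{x\,\ch(\cos\theta)}\,ds .
\end{equation}
The first integral on the right vanishes, its integrand being odd, and the second is positive. Hence $T>0$.

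Since $x^{n-1}u$ is strictly increasing, $\dot z=u$ changes sign exactly once on $[0,\ell]$, from negative to positive. As $z(\ell)>z(0)$, there is $s_1\in(0,\ell)$ with $z(s_1)=z(0)$ and $\dot z(s_1)>0$. By \eqref{refl}, $\alpha(-s_1)=\alpha(s_1)$, and the two tangent vectors $(\pm\dot x(s_1),\dot z(s_1))$ at this point are independent. So the hypersurface is not embedded.

\medskip
\emph{The two families.} In cases (U) and (N), $\alpha$ is determined up to a vertical translation by the data $x(0)=a$, $\theta(0)=\pm\pi/2$, where the upper sign corresponds to (U) and requires $a<r_0$. Conversely, the solution of \eqref{sys} with any such data has
$$\dot x(0)=0,\qquad \ddot x(0)=(n-1)\Big(\frac1a\mp\frac1{r_0}\Big)>0 .$$
Thus $\dot x>0$ for small $s>0$, and the corresponding solution of \eqref{ode} tends to $\pm1$ as $x\downarrow a$. It is therefore of type (U) or (N), respectively, with left endpoint $a$. This gives exactly one $U_a$ for each $a\in(0,r_0)$ and exactly one $N_a$ for each $a>0$. Different values of $a=\min x$ give different hypersurfaces, and the proof is complete.
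\end{proof}

When $\ch$ is a constant $H$, equation \eqref{ode} says that $x^{n-1}u-Hx^n$ is constant. This is the classical first integral, and the cases (S), (U), (N) correspond to its being zero, positive or negative. For general $\ch$, the monotonicity of $x^{n-1}u$ is what remains of this conservation law.

\end{document}
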